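# Coloring bounded-degree graphs in time min(k, Δ+2−k)^treewidth

Claude

*Autonomous unpublished manuscript*

## Abstract

Björklund showed that $k$-colorability of a graph with maximum degree $\Delta$ and at most $s$ proper $k$-colorings can be decided in randomized time $(\lfloor\Delta/2\rfloor+1)^w\,s\,n^{O(1)}$, given a path decomposition of width $w$. Jansen and Nederlof removed the factor $s$. We give a randomized algorithm with running time

$$\min(k,\ \Delta+2-k)^w\, n^{O(1)}.$$

It needs only a tree decomposition, allows any number of colorings, and handles list coloring. At the threshold where the problem becomes NP-hard, the base drops from about $\Delta/2$ to about $\sqrt\Delta$.

The new base is optimal whenever $k\ge3$ and $\Delta\ge k+\lceil\sqrt k\rceil-1$, unless CNF-SAT with unbounded clause width can be solved exponentially faster than by exhaustive search. For large $\Delta$, this covers every case that is not known to be polynomial. In the same range we prove unconditionally that the size of our dynamic programming tables is essentially optimal.

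## 1. Introduction

Graphs are finite and simple, $n$ is the number of vertices, and $d(v)$ is the degree of $v$. Given lists $L(v)$, an *$L$-coloring* is a proper coloring in which each vertex $v$ gets a color from $L(v)$. Decompositions are part of the input, and $w$ denotes their width. The notation $O^*$ hides a polynomial in the input size. In Theorems 1 and 2 this polynomial does not depend on $k$ or $\Delta$.

### 1.1 Previous results

The textbook algorithm decides $k$-colorability in time $O^*(k^w)$ over a tree decomposition. Lokshtanov, Marx and Saurabh [12] proved a matching conditional lower bound for graphs of unbounded degree. For maximum degree $\Delta$, the following is known.

* Björklund [2] gave a Monte Carlo algorithm with running time $O^*((\lfloor\Delta/2\rfloor+1)^w s)$ over path decompositions, for graphs with at most $s$ proper $k$-colorings.
* Jansen and Nederlof [5] improved this to $O^*((\lfloor\Delta/2\rfloor+1)^w)$, again over path decompositions. They proved a matching conditional lower bound for odd $\Delta\ge5$ and the single value $k=\lfloor\Delta/2\rfloor+1$.
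* Emden-Weinert, Hougardy and Kreuter [4] proved that $k$-coloring is NP-complete for fixed $k\ge3$ and
$$\Delta\ge k+\lceil\sqrt k\rceil-1. \tag{1}$$
* Molloy and Reed [14] proved that for every sufficiently large fixed $\Delta$, the problem is polynomial when (1) fails.

To my knowledge, the best known base is therefore $\min(k,\lfloor\Delta/2\rfloor+1)$ for path decompositions and $k$ for tree decompositions. These are also the bounds used in the recent work [19].

### 1.2 New results

For a list coloring instance, put

$$q(v)=\max\bigl\{1,\ \min\{\,|L(v)|,\ d(v)+2-|L(v)|\,\}\bigr\}.$$

For integers $1\le k\le\Delta+1$, put

$$q=\min(k,\ \Delta+2-k).$$

**Theorem 1.** There is a randomized algorithm that, given a graph $G$, lists $L$ and a tree decomposition of $G$, runs in time

$$O^*\Bigl(\max_{\text{bags }B}\ \prod_{v\in B}q(v)\Bigr)$$

and outputs either an $L$-coloring or "no". If $G$ is $L$-colorable, it outputs an $L$-coloring with probability at least $1-2^{-n}$.

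In particular, on graphs of maximum degree at most $\Delta$, both $k$-coloring and coloring from lists of size $k$ can be solved in time $O^*(q^w)$.

We always have $q\le\min(k,\lfloor\Delta/2\rfloor+1)$, and the inequality is strict for every $k\ge\lceil\Delta/2\rceil+2$. The table compares the bases in some NP-complete cases.

| $\Delta$ | $k$ | previous, treewidth | previous, pathwidth | Theorem 1, treewidth |
|---|---|---|---|---|
| 5 | 4 | 4 | 3 | **3** |
| 8 | 6 | 6 | 5 | **4** |
| 11 | 9 | 9 | 6 | **4** |
| 109 | 100 | 100 | 55 | **11** |

Theorem 1 also shows that $(\Delta-c)$-coloring takes time $O^*((c+2)^w)$, even when $\Delta$ is unbounded.

Jansen and Nederlof derive their results from a finer bound that depends on an ordering of the edges. We strengthen that bound too.

**Theorem 2.** Given $G$, $L$ and an ordering $e_1,\dots,e_m$ of the edges, let $d_i(v)$ be the number of edges among $e_1,\dots,e_i$ that contain $v$. Then $L$-colorability can be decided, with no false positives and with error probability at most $1/4$, in time

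$$O^*\Bigl(\max_i\prod_{v}\min\{\,q(v),\ d_i(v)+1,\ d(v)-d_i(v)+1\,\}\Bigr).$$

The bound in [5] is this expression without the term $q(v)$.

The next theorem shows that the base $q$ cannot be improved without also improving the textbook algorithm for $q$-coloring of general graphs.

**Theorem 3.** Fix $k\ge3$ and $\Delta\ge k+1$, so that $q\ge3$. Given a graph $H$ with a path decomposition of width $w$, one can construct in polynomial time

(a) an instance of $k$-coloring, provided that (1) holds, and

(b) an instance of list coloring with all lists of size $k$, whether or not (1) holds.

Each instance has maximum degree at most $\Delta$, comes with a path decomposition of width at most $w+O_{k,\Delta}(1)$, and is colorable if and only if $H$ is $q$-colorable.

The hypothesis under which this gives a lower bound needs care. The preprints [3, 15] announce subexponential algorithms for SAT with bounded clause width, which refute the usual form of the Strong Exponential Time Hypothesis. We use only the version for unbounded clause width, which remains open (see [13, §1.2] and [9, §8.3]). We state it for randomized algorithms.

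**CNF hypothesis.** There is no $\delta>0$ for which satisfiability of CNF formulas with $N$ variables and clauses of arbitrary width can be decided with bounded error in time $O^*((2-\delta)^N)$.

**Corollary 4.** Assume the CNF hypothesis, and fix $k\ge3$ and $\Delta$ satisfying (1). Then no bounded-error algorithm solves $k$-coloring on graphs of maximum degree at most $\Delta$ in time $O^*((q-\varepsilon)^w)$ with $\varepsilon>0$, even over path decompositions. For lists of size $k$, the same holds whenever $3\le k\le\Delta-1$.

*Proof.* By Theorem 3, such an algorithm would solve $q$-coloring of arbitrary graphs in time $O^*((q-\varepsilon)^w)$ over path decompositions. Lokshtanov, Marx and Saurabh [12] show by a deterministic reduction that for $q\ge3$ this gives an $O^*((2-\delta)^N)$ algorithm for CNF-SAT with arbitrary clause width (see also [10]). ∎

Together with [14], this settles the problem for all large $\Delta$ and all $k$, under the CNF hypothesis: either it is polynomial, or the optimal base is exactly $\min(k,\Delta+2-k)$. Taking $k=\Delta/2+1$ also extends the lower bound of [5] to even $\Delta\ge4$.

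Our last result needs no hypothesis. Suppose Alice and Bob hold edge-disjoint graphs whose vertex sets intersect in a fixed set $S$ of $b$ vertices. The union has at most $n$ vertices and maximum degree at most $\Delta$. Using shared randomness, they must decide with error at most $1/3$ whether the union is $k$-colorable.

**Theorem 5.** Fix $k\ge3$ and $\Delta$ satisfying (1). One message of $O(q^b\log n)$ bits from Alice to Bob suffices. Every protocol, with any number of rounds, needs $\Omega(q^b)$ bits, already for $n=O(bq^b)$. The implied constants depend on $k$ and $\Delta$.

Hence a dynamic program that summarizes one side of a separator without looking at the other side needs tables of $\Omega(q^b)$ bits. This is a bound on table size, not on the running time of arbitrary algorithms.

### 1.3 The idea, and what is borrowed

Following Alon and Tarsi [1] and the papers [2, 5], we evaluate a weighted sum of the graph polynomial over all color assignments. As in [5], random weights prevent cancellation.

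The new step is the choice of weights. We give each vertex a *dual list* of $d(v)+2-|L(v)|$ field elements, and use the Lagrange interpolation weights of the two lists together. The sum over the original list then equals, up to sign, the sum over the dual list. These weights are far from arbitrary, but one random element in each dual list turns out to be enough to prevent cancellation.

Lagrange weights are familiar from the coefficient formula for the Combinatorial Nullstellensatz [7, 11, 17]. Our reduction carries colors along chains of cliques, as in [5], and starts from the degree-reducing gadget behind the threshold (1) [4, 14].

## 2. The algorithm

### 2.1 Dual lists

If some list is empty, answer "no". If $|L(v)|>d(v)+1$, keep only $d(v)+1$ of its colors. This does not affect colorability, since $v$ can always be recolored from the shorter list, and $q(v)$ stays equal to $1$. So we may assume

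$$1\le |L(v)|\le d(v)+1\le n\qquad\text{for all }v.$$

At most $n^2$ colors occur. Let $\mathbb F$ be a field of prime order between $8n^2$ and $16n^2$, and identify the colors with distinct elements of $\mathbb F$. Orient the edges arbitrarily and define

$$f(x)=\prod_{(u,v)\in E}(x_u-x_v).$$

This polynomial has degree $d(v)$ in $x_v$. For $c\in\prod_vL(v)$, we have $f(c)\ne0$ exactly when $c$ is an $L$-coloring.

For each $v$, fix a set $T_v\subseteq\mathbb F\setminus L(v)$ of size $d(v)+1-|L(v)|$. Choose elements $r_v\in\mathbb F$ independently and uniformly at random. Call $r=(r_v)_v$ *admissible* if $r_v\notin L(v)\cup T_v$ for every $v$.

For admissible $r$, the *dual list* of $v$ is $R(v)=T_v\cup\{r_v\}$. It is disjoint from $L(v)$, and

$$|L(v)|+|R(v)|=d(v)+2.$$

For $a\in L(v)\cup R(v)$, define

$$\mu_v(a)=\prod_{a'\in (L(v)\cup R(v))\setminus\{a\}}\frac1{a-a'}.$$

The algorithm computes

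$$Z=\sum_{c\in\prod_vL(v)}f(c)\prod_v\mu_v(c_v). \tag{2}$$

### 2.2 The sum detects colorability

**Lemma 6.** If $G$ is not $L$-colorable, then $Z=0$ for every admissible $r$. If $G$ is $L$-colorable, then with probability at least $3/4$ the vector $r$ is admissible and $Z\ne0$.

*Proof.* In the first case every term of (2) vanishes.

Now let $c^*$ be an $L$-coloring. For $a\in L(v)$, write

$$\mu_v(a)=\frac{\gamma_v(a)}{a-r_v},\qquad\text{where}\quad \gamma_v(a)=\prod_{a'\in(L(v)\cup T_v)\setminus\{a\}}\frac1{a-a'}.$$

The element $\gamma_v(a)$ is nonzero and does not depend on $r$. Define a polynomial in variables $(\rho_v)_v$ by

$$\Phi(\rho)=\sum_{c\in\prod_vL(v)}f(c)\prod_v\Bigl(\gamma_v(c_v)\prod_{a\in L(v)\setminus\{c_v\}}(a-\rho_v)\Bigr).$$

Clearing denominators in (2) shows that, for admissible $r$,

$$\Phi(r)=Z\cdot\prod_v\prod_{a\in L(v)}(a-r_v).$$

So $\Phi(r)\neq0$ implies $Z\ne0$.

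Evaluate $\Phi$ at $\rho=c^*$. If $c\ne c^*$, choose $v$ with $c_v\ne c_v^*$. The factor with $a=c_v^*$ makes the term of $c$ vanish. The term of $c=c^*$ is a product of nonzero elements. Hence $\Phi(c^*)\ne0$, and $\Phi$ is not the zero polynomial.

The total degree of $\Phi$ is at most $\sum_v(|L(v)|-1)\le n^2$. By the Schwartz–Zippel lemma [18],

$$\Pr[\Phi(r)=0]\le n^2/|\mathbb F|\le1/8.$$

The probability that $r$ is not admissible is at most $\sum_v(d(v)+1)/|\mathbb F|\le1/8$. A union bound finishes the proof. ∎

### 2.3 Exchanging a list for its dual

From now on $r$ is admissible.

**Lemma 7.** For every vertex $v$ and every $h\in\mathbb F[x]$ of degree at most $d(v)$,

$$\sum_{a\in L(v)}\mu_v(a)h(a)=-\sum_{a\in R(v)}\mu_v(a)h(a).$$

*Proof.* The set $A=L(v)\cup R(v)$ has $d(v)+2$ elements. Lagrange interpolation on $A$ gives

$$h(x)=\sum_{a\in A}h(a)\,\mu_v(a)\prod_{a'\in A\setminus\{a\}}(x-a').$$

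The coefficient of $x^{d(v)+1}$ is $0$ on the left and $\sum_{a\in A}\mu_v(a)h(a)$ on the right. ∎

At each vertex we now take the shorter of the two lists:

$$(D(v),\nu_v)=\begin{cases}(L(v),\ \mu_v)&\text{if }|L(v)|\le|R(v)|,\\ (R(v),\ -\mu_v)&\text{otherwise.}\end{cases}$$

Then $|D(v)|=q(v)$.

**Lemma 8.** We have

$$Z=\sum_{y\in\prod_vD(v)}f(y)\prod_v\nu_v(y_v). \tag{3}$$

*Proof.* Start from (2) and treat the vertices one at a time. To treat $v$, make the sum over its coordinate the innermost sum. For any values in $\mathbb F$ of the other coordinates, $f$ is a polynomial of degree at most $d(v)$ in this coordinate, and the weights of the other vertices are constants. By Lemma 7, replacing $(L(v),\mu_v)$ by $(D(v),\nu_v)$ leaves the inner sum unchanged. ∎

### 2.4 Proof of Theorem 1

**Computing $Z$.** We evaluate (3) by standard dynamic programming. Root the tree decomposition. For a node $\tau$ with bag $B_\tau$, let $S_\tau$ be the intersection of $B_\tau$ with the parent's bag. At the root, let $S_\tau=\emptyset$.

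Assign each factor $\nu_v(y_v)$ and each factor $y_u-y_v$ to exactly one node whose bag contains the vertices involved. Let $g_\tau$ be the product of the factors assigned to $\tau$. From the leaves upward, compute for each $z\in\prod_{v\in S_\tau}D(v)$ the value

$$M_\tau(z)=\sum_{\substack{y\in\prod_{v\in B_\tau}D(v)\\ y|_{S_\tau}=z}}g_\tau(y)\prod_{\sigma\text{ child of }\tau}M_\sigma(y|_{S_\sigma}).$$

By induction, $M_\tau(z)$ is the product of all factors assigned within the subtree of $\tau$, summed over the values of the vertices that occur in that subtree but not in $S_\tau$. The induction step is the distributive law. It applies because a vertex that occurs in the subtree of $\sigma$ but not in $S_\sigma$ occurs in no bag outside that subtree.

The value at the root is therefore $Z$. Filling the table $M_\tau$ takes one pass over $\prod_{v\in B_\tau}q(v)$ assignments, with polynomial work for each.

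**Deciding colorability.** Choose $r$, and accept if $r$ is admissible and $Z\ne0$. By Lemma 6, this test never accepts an uncolorable instance, and it rejects a colorable one with probability at most $1/4$. With $2n$ independent repetitions, the error probability is at most $16^{-n}$.

**Finding a coloring.** Pick a vertex $v$. For each $a\in L(v)$, test the instance obtained by deleting $v$ and removing $a$ from the lists of its neighbors. If some test accepts, give $v$ that color and continue with that instance. Otherwise output "no".

At a neighbor $u$ of $v$, the degree drops by one and the list size drops by zero or one. So neither $|L(u)|$ nor $d(u)+2-|L(u)|$ increases, and hence $q(u)$ does not increase. Every test thus runs within the original time bound. There are at most $n^2$ tests, so the total error probability is at most $n^2\,16^{-n}\le2^{-n}$.

Finally, suppose that all lists have size $k$ and all degrees are at most $\Delta$. Then $q(v)\le\min(q,n)$ for all $v$. A bag has at most $w+1$ vertices, so the running time is $O^*(q^w)$. ∎

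## 3. Edge orderings: proof of Theorem 2

By Lemma 6 it suffices to compute $Z$ within the stated time. Let $\mathbb F[x]_{\le j}$ be the space of polynomials of degree at most $j$, and define

$$\varphi_v(h)=\sum_{a\in D(v)}\nu_v(a)h(a).$$

View $f$ as an element of $\bigotimes_v\mathbb F[x_v]_{\le d(v)}$. Then (3) says that $Z=(\bigotimes_v\varphi_v)(f)$.

For $0\le j\le d(v)$, define

$$N_{v,j}=\{g\in\mathbb F[x]_{\le j}:\ \varphi_v(gh)=0\text{ for all }h\in\mathbb F[x]_{\le d(v)-j}\},\qquad U_{v,j}=\mathbb F[x]_{\le j}/N_{v,j}.$$

The dimension of $U_{v,j}$ is the rank of the matrix $(\varphi_v(x^{\alpha+\beta}))$, where $0\le\alpha\le j$ and $0\le\beta\le d(v)-j$. This matrix is a sum of $q(v)$ matrices of rank at most one, one for each $a\in D(v)$. Hence

$$\dim U_{v,j}\le\min\{q(v),\ j+1,\ d(v)-j+1\}. \tag{4}$$

If $j<d(v)$ and $g\in N_{v,j}$, then both $g$ and $xg$ lie in $N_{v,j+1}$. So multiplication by $1$ and multiplication by $x$ induce linear maps $I,X:U_{v,j}\to U_{v,j+1}$. Gaussian elimination gives bases of these spaces and matrices of these maps in polynomial time.

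Let $f_i$ be the product of the factors of $f$ belonging to $e_1,\dots,e_i$. Let $\bar f_i$ be its image in $\bigotimes_vU_{v,d_i(v)}$. We store $\bar f_i$ in the product basis, starting from $f_0=1$.

If $e_i$ is oriented as $(u,v)$, we obtain $\bar f_i$ from $\bar f_{i-1}$ by applying $X\otimes I-I\otimes X$ to the tensor factors of $u$ and $v$. Each new coordinate is a linear combination of at most $n^2$ old ones.

Since $\varphi_v$ vanishes on $N_{v,d(v)}$, we can read off $Z$ from $\bar f_m$. The time bound follows from (4). ∎

## 4. The matching reduction: proof of Theorem 3

In §4.1 and §4.2 we assume (1). Put $t=\Delta+1-k$. Then (1) says that $t^2\ge k$, or equivalently $t(t+1)\ge\Delta+1$.

### 4.1 Reducing degrees

An *$N$-equalizer* is a $k$-colorable graph $Q$ with $N$ labeled *ports*. Each port is located at a vertex, and a vertex may hold several ports. We require two properties:

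1. In every $k$-coloring of $Q$, all vertices holding ports have the same color.
2. At every vertex, the degree plus the number of ports is at most $\Delta$.

Let $x$ be a vertex of degree at most $N$ in some graph. To *substitute* $Q$ for $x$, replace $x$ by a copy of $Q$ and reattach each edge of $x$ at its own port.

The resulting graph is simple. The new vertices have degree at most $\Delta$, and all other degrees are unchanged. Substitution preserves $k$-colorability in both directions: the ports must share a color, and by permuting the colors of $Q$ this can be any color.

**Lemma 9.** An $N$-equalizer exists for every $N$.

*Proof.* Join a $(k-1)$-clique completely to an independent set of $t+1$ vertices, and put $t$ ports at each vertex of the independent set. This graph is $k$-colorable, and in every $k$-coloring the independent set gets the one color missing from the clique.

A clique vertex has degree $(k-2)+(t+1)=\Delta$. At each other vertex, the degree plus the number of ports is $(k-1)+t=\Delta$. There are $t(t+1)\ge\Delta+1$ ports. Discarding ports proves the lemma for $N\le\Delta+1$.

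Given an $N$-equalizer, add one more port at a vertex $x$ that already holds one. Only $x$ can violate property 2, and it has at most $\Delta+1$ edges and ports in total. Replace $x$ by a $(\Delta+1)$-equalizer, and let each edge and each port of $x$ take the place of a different port of this new copy. The result is an $(N+1)$-equalizer. ∎

Substituting an equalizer for every vertex could multiply the width by a constant. We avoid this by making sure that all but a constant number of vertices in each bag already have degree at most $\Delta$.

### 4.2 Proof of part (a)

Delete the isolated vertices of $H$. We may assume that some edge remains. Assign each edge to a bag containing both of its ends, and list the edges as $e_1,\dots,e_m$ in the order of their bags. Let $B_i$ be the bag assigned to $e_i$. For each vertex $v$, the set $\{i:v\in B_i\}$ is an interval.

To *link* two vertices means to add a new $(q-1)$-clique and join it completely to both. If only $q$ colors are available, a coloring of the two vertices extends to the link exactly when they have the same color.

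**Construction.** We build a graph $G'$ in stages $i=1,\dots,m$. Stage $i$ has two steps.

1. For each end $v$ of $e_i$, create a *contact* $v_i$ and a *carrier* $\hat v_i$, and link them. If $v$ lies on an earlier edge, let $e_j$ be the last such edge, and link $\hat v_j$ to $v_i$. Then join the two contacts of this stage by an edge.
2. Create a $(k-q)$-clique $P_i$, which is empty if $k=q$, and a $q$-clique $C_i$. Join $P_i$ completely to $C_i$, to $C_{i-1}$, and to all vertices created in step 1 of this stage. Here $C_0=\emptyset$.

Let $W_i$ be the set of vertices created in stage $i$. Then

$$|W_i|\le 2\bigl(2+2(q-1)\bigr)+k\le5k.$$

**Correctness.** Consider a $k$-coloring of $G'$. Both $P_i\cup C_i$ and $C_i\cup P_{i+1}$ are $k$-cliques, so all the $P_i$ use the same set of $k-q$ colors. All vertices created in step 1 of any stage therefore use the remaining $q$ colors. The links force all contacts and carriers of a vertex $v$ of $H$ to have one color. The edges between contacts make these colors a proper $q$-coloring of $H$.

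Conversely, take a proper coloring of $H$ with colors $1,\dots,q$. Give every contact and carrier of $v$ the color of $v$, and color each link with the other $q-1$ of these colors. Color each $C_i$ with $1,\dots,q$ and each $P_i$ with $q+1,\dots,k$. This is a proper $k$-coloring of $G'$.

**Degrees.** A carrier is adjacent only to at most two link cliques and to one clique $P_i$. Its degree is at most

$$2(q-1)+(k-q)=k+q-2\le\Delta.$$

This is where we use $q\le\Delta+2-k$. Every other vertex of $W_i$ has at most $k$ neighbors outside $W_i$, so its degree is at most $6k$.

**Width.** Let $X_i$ be the set of carriers $\hat v_j$ such that $v\in B_i$ and $e_j$ is the last edge before $e_i$ that contains $v$. Then $|X_i|\le w+1$. Put

$$B_i'=W_i\cup C_{i-1}\cup X_i.$$

Every edge created in stage $i$ has both ends in $B_i'$. The bags containing a given vertex are consecutive:

* A vertex of $C_i$ lies only in $B_i'$ and, if $i<m$, in $B_{i+1}'$.
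* A carrier $\hat v_j$ lies in $B'_j$. It also lies in those $B_i'$ with $i>j$ for which $v\in B_i$ and none of $e_{j+1},\dots,e_{i-1}$ contains $v$. Since $v\in B_j$, these indices form an interval together with $j$.
* Every other vertex lies in exactly one bag.

So $B_1',\dots,B_m'$ is a path decomposition of $G'$.

Fix a $6k$-equalizer $Q$, whose size depends only on $k$ and $\Delta$. Obtain $G$ from $G'$ by substituting $Q$ for every vertex that is not a carrier. In each bag, replace each such vertex by all vertices of its copy of $Q$.

The graph $G$ has maximum degree at most $\Delta$, and it is $k$-colorable exactly when $H$ is $q$-colorable. Its bags have size at most $w+1+6k|V(Q)|$. ∎

### 4.3 Proof of part (b)

Since $q\ge3$, we have $(q-1)^2\ge q$. So part (a) applies with $q$ colors and degree bound $2q-2$. It gives a graph $G_0$ of maximum degree at most $2q-2$, with a path decomposition of width at most $w+O_q(1)$, that is $q$-colorable exactly when $H$ is.

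Give every vertex of $G_0$ the list $\{1,\dots,k\}$. For each vertex $v$ of $G_0$ and each $c\in\{q+1,\dots,k\}$, add

* a new neighbor $u$ of $v$, with list $\{c\}\cup\{k+1,\dots,2k-1\}$, and
* a new $k$-clique joined completely to $u$, with all lists equal to $\{k+1,\dots,2k\}$.

The clique uses all of its $k$ colors, which forces $u$ to take color $c$. So the only effect of the gadget is to forbid $c$ at $v$. The new instance is thus colorable exactly when $G_0$ is $q$-colorable.

Old vertices have degree at most $(2q-2)+(k-q)\le\Delta$. New vertices have degree at most $k+1\le\Delta$. Placing each gadget in its own copy of a bag containing $v$ raises the width by at most $k+1$. ∎

## 5. Table size: proof of Theorem 5

### 5.1 Upper bound

We may assume $n>\Delta$. Lemmas 6–8 remain valid with $\Delta$ in place of every $d(v)$. Indeed, their proofs use only that $d(v)$ is an upper bound on the degree of $v$ and that $|L(v)|\le d(v)+1\le n$. With this choice and $L(v)=\{1,\dots,k\}$, every $D(v)$ has size $q$.

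The players choose $r_v$ for $v\in S$ with shared randomness, and each chooses $r_v$ for their own private vertices. They reject if $r$ is not admissible, which costs one bit.

For each $z\in\prod_{v\in S}D(v)$, Alice takes the product of her edge factors and the weights $\nu_v$ of her private vertices, and sums it over the values of her private vertices. She sends these $q^b$ field elements, which takes $O(q^b\log n)$ bits. Bob can then evaluate (3), and he accepts if $Z\neq0$. By Lemma 6 the error is at most $1/4$.

### 5.2 Lower bound

Deciding with bounded error whether two subsets of an $M$-element set intersect requires $\Omega(M)$ bits of communication [6, 16] (see also [8]). We reduce from this problem with universe $\{1,\dots,q\}^p$, where $p\ge2$. Let Alice hold the set $A$ and Bob the set $B$.

**A $q$-coloring instance.** Take vertices $x_1,\dots,x_p$ and a clique $z_1,\dots,z_q$. Name the colors so that $z_j$ has color $j$. We can impose a list on a new vertex by joining it to suitable vertices $z_j$.

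The following standard gadget forbids one tuple $c\in\{1,\dots,q\}^p$ as the coloring of $(x_1,\dots,x_p)$.

* If $c_i=1$, let $y_i=x_i$. Otherwise let $y_i$ be a new neighbor of $x_i$ with list $\{1,c_i\}$. If $x_i$ has color $c_i$, then $y_i$ must have color 1. If not, $y_i$ has or can be given a color other than 1.
* Put $o_1=y_1$. For $i=2,\dots,p$, add a triangle $\alpha_i\beta_io_i$ with lists $\{1,2,3\}$, and add the edges $\alpha_io_{i-1}$ and $\beta_iy_i$.
* Join $o_p$ to $z_1$.

If $o_{i-1}$ and $y_i$ both have color 1, then the triangle can be colored, and $o_i$ must get color 1. Otherwise we can give color 1 to one of $\alpha_i,\beta_i$ and an available color from $\{2,3\}$ to the other. This leaves a color other than 1 for $o_i$. So a coloring of $(x_1,\dots,x_p)$ extends to the gadget exactly when it differs from $c$.

Alice's graph $H_A$ consists of the clique on the $z_j$, a gadget for every $c\notin A$, and a new pendant neighbor at every $x_i$. Bob's graph $H_B$ consists of a gadget for every $c\notin B$. The two graphs are edge-disjoint and share only the $p+q$ vertices $x_i$ and $z_j$. Their union $H$ is $q$-colorable exactly when $A\cap B\ne\emptyset$. It has $O(pq^p)$ edges.

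**Reducing the degree.** Apply the construction of §4.2 to $H$, with Alice's edges $e_1,\dots,e_\ell$ listed first. Any edge order is allowed here, since we may use the decomposition with a single bag.

Each shared vertex lies on one of Alice's edges, so it has a last carrier among her stages. Bob's stages attach only to these $p+q$ carriers and to the clique $C_\ell$. Let $S$ consist of these carriers and all vertices of the $q$ equalizers substituted for $C_\ell$.

The internal edges of these equalizers belong to Alice. In each of them, she attaches her other edges at the first $3k$ ports, and Bob attaches his at the last $3k$ ports. Neither needs more than $k$ ports. Each player can now build their part of $G$ without communication.

The graph $G$ has maximum degree at most $\Delta$ and $O(pq^p)$ vertices. It is $k$-colorable exactly when $A\cap B\ne\emptyset$. Moreover,

$$b=|S|=p+q+q|V(Q)|=p+O_{k,\Delta}(1).$$

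Every sufficiently large $b$ arises in this way, so $\Omega(q^p)=\Omega(q^b)$ bits are necessary. ∎

## 6. Open questions

Like the algorithms it improves on, ours is randomized. I do not know whether $O^*(q^w)$ can be achieved deterministically when $q<k$.

For ordinary coloring, the lower bounds require (1). The pairs with small $\Delta$ that violate (1) and are not covered by [14] are not classified here. Theorem 1 applies to them, but they may well be solvable in polynomial time.
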